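\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
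\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Small faithful vector bundles on orbispaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which families of representations occur as the fibers of a virtual vector bundle on every orbispace of dimension $\leq d$ with isotropy groups of order $\leq m$.
From this we find the least $n$ for which all such orbispaces are quotients by $U(n)$, up to a factor $m^{1+o(1)}$ independent of $d$.
It satisfies $\log n\sim\frac14\lceil d/2\rceil(\log m)^2/\log\log m$, whereas earlier bounds on $n$ were exponential in $m$.
\end{abstract}

\section{Introduction}

An \emph{orbispace} is a topological stack with Hausdorff coarse space which is locally the quotient of a Hausdorff space by a finite group \cite[\S 3]{pardon}.
We say it has \emph{type $(d,m)$} iff its isotropy groups $G_x$ have order $\leq m$ and every open cover of its coarse space can be refined to a locally finite cover whose nerve has dimension $\leq d$.
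Throughout, $d\geq1$ and $m\geq2$, and vector bundles are complex.
A vector bundle is \emph{faithful} iff each $G_x$ acts faithfully on the fiber over $x$.
An orbispace has a faithful vector bundle of rank $n$ iff it is a global quotient $P/U(n)$ of a space $P$ \cite[\S 5]{pardon}.

Whether such presentations exist was open for a long time.
L\"uck--Oliver \cite{luckoliver} treated quotients by discrete groups, and Henriques--Metzler \cite{henriquesmetzler} treated a class of ineffective orbifolds.
Pardon \cite[Theorem 1.1]{pardon} proved that every orbispace of type $(d,m)$ has a vector bundle of some rank $n(d,m)>0$ whose fibers are multiples of the regular representation.
His argument does not bound $n(d,m)$ explicitly.
Becerra--Lupercio \cite{bli,blii} recently obtained explicit ranks using Adams operations.
Setting
\begin{equation*}
t:=\lceil d/2\rceil-1,\qquad L:=\lcm(1,\ldots,m),
\end{equation*}
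their best rank for $m\geq4$ is $L^{t+1}\prod_{p\leq m}p^{v_p(t!)}$, where $p$ always denotes a prime and $v_p$ the $p$-adic valuation.
No construction with regular fibers can avoid exponential growth in $m$, since its rank must be divisible by $L=e^{(1+o(1))m}$.
To do better one needs other fibers, and here there are obstructions: a compatible family of isotropy representations need not come from even a virtual vector bundle \cite{degrijseleary}.

Our first result says exactly what may replace the regular representation in Pardon's theorem, at the level of virtual bundles and for actual bundles in the stable range.
For $1\leq j\leq m$, let $q_{j,p}$ be the least power of $p$ which is greater than $m/j$, and put
\begin{equation*}
Q_j:=\prod_{p\mid j}q_{j,p}^{\,t+1}\,p^{v_p(t!)},\qquad Q=Q(d,m):=\max_{j\leq m}Q_j.
\end{equation*}

\begin{theorem}\label{mainfibers}
Suppose given a class function $\chi_G$ on every group $G$ of order $\leq m$, compatibly with isomorphisms.
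The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every orbispace of type $(d,m)$ has a virtual vector bundle whose fiber over each point $x$ has character $\chi_{G_x}$.
\item There are integers $c_1,\ldots,c_m$ with $Q_j\mid c_j$ such that $\chi_G(g)=\sum_{j\mid\ord g}c_j$ for all $G$ and $g\in G$.
\end{enumerate}
If these hold, and every irreducible character of every $G$ has multiplicity $\geq\lfloor d/2\rfloor$ in $\chi_G$, then the bundle in \textup{(i)} may be taken to be an actual vector bundle.
\end{theorem}

Regular fibers are the case $c_j=\mu(j)n$, where $\mu$ is the M\"obius function.
There $n$ must be divisible by the \emph{least common multiple} of the $Q_j$, which is the rank of Becerra--Lupercio.
Our second result is that the rank of a faithful bundle is governed instead by the \emph{maximum} of the $Q_j$, which is far smaller.
Let $\omega(j)$ be the number of primes dividing $j$, and let $w:=\max_{j\leq m}\omega(j)$, so that $2^w\leq m$ and $2^w=m^{o(1)}$.
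Here and below, $o(1)$ refers to the limit $m\to\infty$ and is uniform in $d$.

\begin{theorem}\label{mainrank}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every orbispace of type $(d,m)$ has a vector bundle of rank $2^wmQ$ each of whose fibers contains the regular representation.
If $d$ is large enough in terms of $m$, there is such a bundle of rank $Q$.
\item There is a compact connected orbispace of type $(d,m)$ on which every faithful vector bundle has rank at least $(1-o(1))Q$.
\item We have
\begin{equation*}
\log Q=\Bigl(\frac14+o(1)\Bigr)\Bigl\lceil\frac d2\Bigr\rceil\frac{(\log m)^2}{\log\log m}.
\end{equation*}
\end{enumerate}
\end{theorem}

For instance, for $d=2$ and $m=1000$ we have $Q=Q_{30}=648000$.
The rank in (a) is then about $10^{10}$, while regular fibers require rank at least $L>10^{432}$.

In \S\ref{construction} we construct the bundles of Theorem \ref{mainfibers} over finite $U(r)$-CW complexes.
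In \S\ref{reduction} we pass to arbitrary orbispaces; this step relies on Pardon's existence theorem and on his approximation of orbispaces by complexes of groups.
The necessity of the divisibility conditions is proved in \S\ref{gerbes}.
Theorem \ref{mainrank} and the following corollaries are proved in \S\ref{faithful}.

\begin{corollary}\label{quotient}
Let $N(d,m)$ be the least $n$ such that every orbispace of type $(d,m)$ has the form $P/U(n)$ for a space $P$.
Then
\begin{equation*}
(1-o(1))\,Q\leq N(d,m)\leq m^{1+o(1)}Q,
\end{equation*}
and $N(d,m)\leq Q$ for $d$ large in terms of $m$.
In particular, $\log N(d,m)\sim\log Q$.
For each fixed $d$, the growth of $N(d,m)$ in $m$ is thus quasi-polynomial and not polynomial.
\end{corollary}

\begin{corollary}\label{orbifolds}
A paracompact smooth orbifold of dimension $\leq d$ whose isotropy groups have order $\leq m$ can be written as $P/U(n)$, with $P$ a smooth $U(n)$-manifold and $n\leq m^2Q$.
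\end{corollary}

\begin{remark}
We do not determine the ratio $N(d,m)/Q$ for fixed $d$ more precisely than stated above.
Also, the lower bound concerns orbispaces, and we make no claim that Corollary \ref{orbifolds} is sharp.
\end{remark}

\section{The main construction}\label{construction}

For an element $g$ of finite order, let
\begin{equation*}
\eps_j(g):=\begin{cases}1&\text{if }j\mid\ord g,\\0&\text{otherwise.}\end{cases}
\end{equation*}
The goal of this section is Theorem \ref{maincomplex}, which produces virtual bundles with character $Q_j\eps_j$.

\medskip

Here is the idea.
We work one prime $p$ at a time, and we extend a class in $K$-theory over successive skeleta.
As in Becerra--Lupercio \cite{bli}, the operation $\ell^i-\psi^\ell$ kills the obstruction on the $(2i+1)$-cells, provided the Adams operation $\psi^\ell$ fixes the representations involved.
The price is to multiply the character by $\ell^i-1$.
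The obvious choice is to take $\ell\equiv1$ modulo the exponents of the isotropy groups.
The $p$-part of such an exponent can be as large as $m$, whereas we can only afford $q_{j,p}$, which is roughly $m/j$.

Write $j=kp^a$ with $p\nmid k$.
We save a factor of $k$ because $\eps_j$ vanishes on a group unless $k$ divides its order, in which case its Sylow $p$-subgroups have order $\leq m/k$.
We save a further $p^{a-1}$ because, on a $p$-group, $\eps_{p^a}$ factors through a quotient of small exponent.
These quotients do not assemble into an orbispace, since an injection of groups need not induce an injection of quotients.
We therefore use chain complexes of vector bundles, and ask only that their fiberwise homology factor through the quotients.
A transfer argument reduces the general case to groups which are close enough to $p$-groups for this to apply.

\medskip

Fix $\Gamma=U(r)$.
In this section, a \emph{$\Gamma$-complex} is a finite $\Gamma$-CW complex $X$ with finite isotropy groups $\Gamma_x$.
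A cell $\Gamma/H\times D^i$ has dimension $i$, and $X_i$ denotes the $i$-skeleton.
We write $K(X)$ for equivariant $K$-theory $K^0_\Gamma(X)$ \cite{segal}, and $R(H)$ for the representation ring of $H$.

\begin{definition}
A \emph{character} on $X$ is a locally constant $\Gamma$-invariant function on $\{(x,g)\in X\times\Gamma:gx=x\}$ which restricts to a virtual character of each $\Gamma_x$.
Taking traces on fibers associates a character to each class in $K(X)$, and characters arising in this way are called \emph{realizable}.
A function is \emph{$p$-realizable} iff its product with some integer prime to $p$ is realizable.
\end{definition}

A function which is $p$-realizable for every $p$ is realizable.
Characters pull back under equivariant maps, and homotopic maps give the same pullback.
On a cell $\Gamma/H\times D^i$, a character $\chi$ is given by a single element $\chi_H\in R(H)$.
In particular, $\chi$ is determined by its restriction to $X_0$.

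Suppose $\xi\in K(X_{i-1})$ realizes the restriction of a character $\chi$ on $X$.
Its pullback to the boundary of an $i$-cell $\Gamma/H\times D^i$ lies in $K^0(S^{i-1})\otimes R(H)$ and has the form
\begin{equation}\label{obstruction}
\chi_H+\theta,\qquad\theta\in\tilde K^0(S^{i-1})\otimes R(H).
\end{equation}
We call $\theta$ the \emph{obstruction} on this cell.
It vanishes if $i=1$ or $i$ is even.
By Mayer--Vietoris, $\xi$ extends to $X_i$ iff the obstructions on all $i$-cells vanish.
The same holds after localizing at $p$.

A theorem of Frobenius \cite[\S 11.2]{serre} states that for a finite group $G$ and any $s\geq1$, the indicator function of $\{g:g^s=1\}$ becomes a virtual character upon multiplication by $|G|/\gcd(|G|,s)$.
Let $|G|_p$ denote the $p$-part of $|G|$, let $q$ be a power of $p$, and let $a\geq1$.
Taking $s=p^{a-1}|G|/|G|_p$ gives
\begin{equation}\label{frobenius}
|G|_p\leq p^{a-1}q\quad\Longrightarrow\quad q\,\eps_{p^a}\in R(G).
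\end{equation}
The order of $g$ is locally constant on any set of elements of $\Gamma$ of bounded order, so \eqref{frobenius} provides characters on $\Gamma$-complexes.

Call a representation of $G$ \emph{$q$-admissible} iff $g^q$ acts trivially for all $g\in G$.
This property passes to sums, tensor products, subquotients, and restrictions to subgroups.
Recall that $G$ is \emph{$p$-nilpotent} iff it has a normal subgroup of order prime to $p$ with quotient a $p$-group.

\begin{lemma}\label{smallexponent}
Let $q$ be a power of $p$, and let $G$ be $p$-nilpotent with $|G|_p\leq p^{a-1}q$.
Then every irreducible constituent of $q\,\eps_{p^a}\in R(G)$ is $q$-admissible.
\end{lemma}

\begin{proof}
The function $\eps_{p^a}$ is pulled back from the $p$-group quotient, so we may assume $G$ is a $p$-group.
Put $s:=p^{a-1}$, so that $1-\eps_{p^a}$ is the indicator function of $\{g:g^s=1\}$.
A nontrivial irreducible representation $\rho$ of $G$ is induced from a nontrivial homomorphism $\nu:H\to\CC^\times$ on a subgroup $H$.
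Let $J:=\ker\nu$.

Suppose $|J|\geq s$.
Then $\rho$ is contained in the permutation representation on $G/J$, a set with at most $q$ elements.
A permutation of $p$-power order of such a set has order dividing $q$, so $\rho$ is $q$-admissible.

Suppose $|J|<s$.
We show that $\rho$ is not a constituent.
By Frobenius reciprocity, we must show that the sum of $\nu(h)$ over all $h\in H$ with $h^s=1$ vanishes.
Let $n_i$ be the number of such $h$ for which $\nu(h)$ is a given root of unity of order $p^i$.
This depends only on $i$, since raising to a power prime to $p$ permutes the solutions of $h^s=1$.
The roots of unity of order $p^i$ sum to zero for $i\geq2$, so our sum equals $n_0-n_1$.
The subgroup $\ker(\nu^p)$ has order $p|J|\leq s$, so all its elements satisfy $h^s=1$.
Hence $n_0=n_1=|J|$.
\end{proof}

\begin{lemma}\label{adams}
Let $\chi$ be a character on a $\Gamma$-complex $X$ of dimension $\leq2t+2$, whose irreducible constituents at every point are $q$-admissible.
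Then $\prod_{i=1}^t((1+q)^i-1)\cdot\chi$ is realizable.
\end{lemma}

\begin{proof}
Call a class in $K$-theory \emph{admissible} iff it equals $[E]:=\sum_i(-1)^i[E_i]$ for a bounded chain complex $(E,\partial)$ of equivariant vector bundles such that the homology of each fiber $E_x$ is a $q$-admissible representation of $\Gamma_x$.
Using direct sums, shifts, and tensor products, we see that admissible classes form a subring.
The exterior power $\bigwedge^kE$, formed with Koszul signs, is a direct summand of the chain complex $E^{\otimes k}$ and has class $\lambda^k[E]$.
This subring is therefore closed under the operations $\lambda^k$, hence under Adams operations.

Let $\xi\in K(X_{i-1})$ be admissible and realize a multiple of $\chi$.
We claim that
\begin{enumerate}[label=(\arabic*)]
\item its obstructions on the $i$-cells involve only $q$-admissible irreducibles, and
\item if these obstructions vanish, then $\xi$ has an admissible extension to $X_i$.
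\end{enumerate}
Choose invariant metrics, and replace the chain complex representing $\xi$ with the two-term complex $f=\partial+\partial^*:V\to W$, where $V$ and $W$ are its even and odd parts.
The kernel and cokernel of $f_x$ are the even and odd homology of $E_x$.
We are free to add to $f$ the identity map of any bundle.
We may thus assume that $W$ is the product bundle of a representation of $\Gamma$ \cite[Proposition 2.4]{segal}, so it extends over $X$.
We may also assume that, for each $i$-cell $\Gamma/H\times D^i$, every irreducible of $H$ has multiplicity $\geq i$ in $V$ along the boundary.

Over the sphere $S^{i-1}$ bounding such a cell, $f$ splits into maps $f_\rho:V_\rho\to W_\rho$ of multiplicity bundles, indexed by the irreducibles $\rho$ of $H$.
Each $W_\rho$ is trivial.
If $\rho$ is not $q$-admissible, then $f_\rho$ is an isomorphism.
This proves (1), and it allows us to extend $V_\rho$ over the disk in such a way that $f_\rho$ extends as an isomorphism.
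If $\rho$ is $q$-admissible and the obstruction vanishes, then $V_\rho$ is stably trivial of rank $\geq i$, hence trivial.
In this case we extend $V_\rho$ over the disk and extend $f_\rho$ arbitrarily.
The extended map has $q$-admissible kernel and cokernel at every point, which proves (2).

Over $X_0$, the character $\chi$ is realized by an admissible class, and by (2) the same is true over $X_2$.
Suppose that $c\chi$ is realized by an admissible class $\xi\in K(X_{2i})$ with $i\geq1$.
Let $\ell:=1+q$.
The operation $\psi^\ell$ fixes $q$-admissible representations, and it acts on $\tilde K^0(S^{2i})$ as multiplication by $\ell^i$.
Hence $\ell^i\xi-\psi^\ell\xi$ is admissible, realizes $(\ell^i-1)c\chi$, and by (1) has vanishing obstructions on the $(2i+1)$-cells.
Applying (2) twice extends it admissibly to $X_{2i+2}$.
The lemma follows by induction.
\end{proof}

The next lemma is an instance of the transfer method of Becker--Gottlieb \cite{beckergottlieb}.
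What matters for us is that it does not increase the dimension.

\begin{lemma}\label{transfer}
Let $X$ be a $\Gamma$-complex of dimension $\leq D$, where $D\geq1$.
There are a $\Gamma$-complex $Y$ of dimension $\leq D$ with $p$-nilpotent isotropy groups and an equivariant map $\pi:Y\to X$, such that a character $\chi$ on $X$ is $p$-realizable whenever $\pi^*\chi$ is.
\end{lemma}

\begin{proof}
Let $M:=\Gamma/(T\rtimes S)$, where $T$ is the diagonal torus and $S$ is a Sylow $p$-subgroup of the symmetric group $\Sigma_r$.
The Euler characteristic $e=r!/|S|$ of $M$ is prime to $p$.
A finite subgroup of $T\rtimes S$ has an abelian normal subgroup with quotient a $p$-group, so it is $p$-nilpotent.

Let $\tau:S^0\to M_+$ be the equivariant transfer, a stable $\Gamma$-map \cite[IV.2, V.1]{lms}.
For finite $H\subseteq\Gamma$, its composition with $M_+\to S^0$ acts on $K(\Gamma/H)=R(H)$ as multiplication by the virtual character whose value at $g$ is the Euler characteristic of $M^g$.
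This value is the Lefschetz number of $g$ on $M$, which equals $e$ because $\Gamma$ is connected.

Each manifold $\Gamma/H\times M$ is a $\Gamma$-complex \cite{illman}, so $X\times M$ is equivariantly homotopy equivalent to a $\Gamma$-complex $Y'$.
Let $Y$ be the $D$-skeleton of $Y'$, and let $\pi$ be the projection to $X$.
The isotropy groups of $Y$ are $p$-nilpotent, since $Y$ maps to $M$.
Equivariant suspension spectra are connective, so cellular approximation holds for stable maps.
That is, a stable map $Z_+\to Y'_+$ factors through $Y_+$ if $\dim Z\leq D$, and does so uniquely up to homotopy if $\dim Z<D$.
In particular, $\id\wedge\tau:X_+\to(X\times M)_+$ factors through a stable map $\sigma:X_+\to Y_+$.

It suffices to show that if $\zeta\in K(Y)$ realizes $\pi^*\chi$, then $\sigma^*\zeta$ realizes $e\chi$.
Let $O\subseteq X$ be an orbit, and let $\chi_O\in K(O)$ be the class given by $\chi$.
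The map $\id\wedge\tau:O_+\to(O\times M)_+$ factors through a stable map $\sigma_0:O_+\to Z_+$, where $Z$ is the $0$-skeleton of $O\times M$.
Deform $Z\to X\times M\simeq Y'$ to a map $b:Z\to Y$.
By the uniqueness above, $\sigma|_O\simeq b\circ\sigma_0$.
Now $Z$ is a finite union of orbits, and $b^*\zeta$ has the same character as the pullback of $\chi_O$ along $Z\to O$, so these two classes are equal.
Applying $\sigma_0^*$ gives $(\sigma^*\zeta)|_O=e\chi_O$.
\end{proof}

\begin{proposition}\label{primepower}
Let $q>1$ be a power of $p$ and let $a\geq1$.
Let $X$ be a $\Gamma$-complex of dimension $\leq2t+2$ with $|\Gamma_x|_p\leq p^{a-1}q$ for all $x$.
Then $q^{t+1}p^{v_p(t!)}\eps_{p^a}$ is $p$-realizable.
\end{proposition}

\begin{proof}
By \eqref{frobenius}, $q\,\eps_{p^a}$ is a character on $X$.
Suppose first that $q>2$.
Equivariant maps give inclusions of isotropy groups, so by Lemma \ref{transfer} we may assume that the $\Gamma_x$ are $p$-nilpotent.
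Lemma \ref{smallexponent} then allows us to apply Lemma \ref{adams} to $q\,\eps_{p^a}$.
We conclude using the identity $v_p((1+q)^i-1)=v_p(q)+v_p(i)$, which holds for $q>2$.

For $q=2$ this identity fails, and we appeal to a period--index bound instead, as is done for isotropy of order two in \cite{blii}.
Since $|\Gamma_x|_2\leq2^a$, the function $\sgn:=1-2\eps_{2^a}$ is the sign of the left translation action of $\Gamma_x$ on itself.
It is thus a homomorphism on each $\Gamma_x$.
By the slice theorem, equivariant line bundles with character $\sgn$ exist locally over the orbit space $B$ of $X$, and any two differ by a line bundle pulled back from $B$.
They therefore form a $\CC^\times$-gerbe on $B$.
Its class $\alpha\in H^3(B;\ZZ)$ satisfies $2\alpha=0$, since $\sgn^2=1$.
An $\alpha$-twisted vector bundle of rank $n$ on $B$ is the same as an equivariant vector bundle on $X$ with character $n\cdot\sgn$.

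By Antieau--Williams \cite[Theorem A]{antieauwilliams}, for a class $\alpha$ with $2\alpha=0$ on a connected finite CW complex of dimension $\leq2t+2$, the greatest common divisor of the ranks of $\alpha$-twisted bundles divides $2^{t+v_2(t!)}$.
Applying this to each component of $B$ shows that $2^{t+v_2(t!)}\sgn$ is realizable.
Hence so is $2^{t+v_2(t!)}(1-\sgn)=2^{t+1+v_2(t!)}\eps_{2^a}$.
\end{proof}

\begin{theorem}\label{maincomplex}
Let $X$ be a $\Gamma$-complex of dimension $\leq d$ with isotropy groups of order $\leq m$.
Then $Q_j\eps_j$ is realizable for every $j\leq m$.
\end{theorem}

\begin{proof}
Note that $d\leq2t+2$.
We fix a prime $p$ and show that $Q_j\eps_j$ is $p$-realizable.
Write $j=kp^a$ with $p\nmid k$ and $a\geq0$.

We first construct $u\in K(X)_{(p)}$ with character $\eps_k$.
Applying \eqref{frobenius} at each prime dividing $k$ and multiplying, we see that $\eps_k$ is an idempotent of $R(H)_{(p)}$ for every finite group $H$.
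Thus $u$ exists over $X_1$.
Suppose it exists over $X_{i-1}$ with $i\geq2$, and let $\theta$ be its obstruction \eqref{obstruction} on an $i$-cell.
Since $\theta^2=0$, the class $3u^2-2u^3$ has obstruction $6(\eps_k-\eps_k^2)\theta=0$.
It still has character $\eps_k$, so we may replace $u$ with it and extend to $X_i$.
This constructs $u$, and it settles the case $a=0$.

Now let $a\geq1$ and $q:=q_{j,p}$.
The points $x$ for which $k$ divides $|\Gamma_x|$ form a subcomplex $Z\subseteq X$.
For $x\in Z$ we have $|\Gamma_x|_p\leq m/k<p^aq$, and so $|\Gamma_x|_p\leq p^{a-1}q$.
By Proposition \ref{primepower}, there is $\zeta\in K(Z)_{(p)}$ with character $Q_j\eps_{p^a}$.

The class $u$ pulls back to zero on every cell $\Gamma/H\times D^i$ not belonging to $Z$.
It thus acts by zero on each $K^*_\Gamma(Z\cup X_i,Z\cup X_{i-1})_{(p)}$, so some power $u^b$ annihilates $K^1_\Gamma(X,Z)_{(p)}$.
The boundary map is $K(X)$-linear, so $u^b\zeta$ extends to a class $\xi\in K(X)_{(p)}$.
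The character of $u\xi$ is $Q_j\eps_k\eps_{p^a}=Q_j\eps_j$ over $Z$.
Outside $Z$, both this character and $\eps_j$ vanish.
\end{proof}

Finally, we recall the standard passage from virtual to actual bundles (compare \cite[\S 2]{blii}).

\begin{lemma}\label{stablerange}
Let $X$ be a $\Gamma$-complex of dimension $\leq d$, and let $\xi\in K(X)$.
If every irreducible of every $\Gamma_x$ has multiplicity $\geq\lfloor d/2\rfloor$ in the fiber of $\xi$, then $\xi$ is the class of a vector bundle.
\end{lemma}

\begin{proof}
Write $\xi=[V]-[W]$.
Over a cell $\Gamma/H\times D^i$, the $H$-equivariant injections from a fiber of $W$ to a fiber of $V$ form a product of spaces of linear injections $\CC^b\to\CC^{b+c}$ with $c\geq\lfloor d/2\rfloor$.
Each factor is $2c$-connected, and $2c\geq d-1$.
We may thus construct an injection $W\to V$ cell by cell, and its cokernel represents $\xi$.
\end{proof}

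\section{From complexes to orbispaces}\label{reduction}

We now deduce the existence statements in Theorem \ref{mainfibers}.
The following lemma is assembled from results of Pardon.

\begin{lemma}\label{tocomplex}
Let $X$ be an orbispace of type $(d,m)$.
There are an integer $r$, a finite $U(r)$-CW complex $E$ of dimension $\leq d$ with isotropy groups of order $\leq m$, and a map $X\to E/U(r)$ to the quotient stack which is injective on isotropy groups.
\end{lemma}

\begin{proof}
By \cite[Proposition 4.9]{pardon}, $X$ maps, injectively on isotropy groups, to a simplicial complex of groups $Z$ of dimension $\leq d$ whose groups have order $\leq m$.
By \cite[Theorem 2.13]{pardon}, $Z$ has a faithful vector bundle of some rank $r$.
Its frame bundle $P$ satisfies $Z=P/U(r)$ and has one cell $U(r)/H\times D^i$ for each $i$-simplex of $Z$.
The proof of \cite[Proposition 2.10]{pardon} constructs a finite $U(r)$-CW complex $E$ of dimension $\leq d$, with isotropy groups of order $\leq m$, such that $E^H$ is $(d-1)$-connected whenever $|H|\leq m$.
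There is thus no obstruction to an equivariant map $P\to E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfibers}, existence]
Assume (ii), and let $X\to E/U(r)$ be as in Lemma \ref{tocomplex}.
By Theorem \ref{maincomplex}, some class in $K(E)$ has character $\sum_jc_j\eps_j$.
Under the hypothesis on multiplicities, it is the class of a vector bundle by Lemma \ref{stablerange}.
Injective homomorphisms preserve orders of elements, so the pullback to $X$ has the required fibers.
\end{proof}

\section{Gerbes and congruences}\label{gerbes}

We construct a single orbispace $X_{d,m}$ which forces all the conditions in Theorem \ref{mainfibers}(ii).

Let $C_n\subseteq\CC^\times$ be the group of $n$th roots of unity.
A class in $H^2(B;\ZZ/n)$ on a finite simplicial complex $B$ determines a $C_n$-gerbe, which is an orbispace with coarse space $B$, locally isomorphic to $U\times\BB C_n$ with $U\subseteq B$ open (here $\BB G:=*/G$).
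A vector bundle on it splits according to the characters of $C_n$, and the summand for the trivial character is pulled back from $B$.
We bound the ranks of the other summands using the integrality of a twisted Chern character, a method familiar from the period--index problem (see for example \cite{hotchkiss}).

\begin{lemma}\label{gerbe}
For every $n\geq1$ there is a $C_n$-gerbe $\cG_n$ over a connected finite simplicial complex of dimension $\leq2t+1$ with the following property.
If $C_n$ acts on a vector bundle $W$ over $\cG_n$ by a character of order $s$, then $\rk W$ is divisible by $s^t\prod_{p\mid s}p^{v_p(t!)}$.
\end{lemma}

\begin{proof}
Let $F:\CP^t\to\CP^t$ raise each homogeneous coordinate to the power $n+1$, so that $F^*h=(n+1)h$ for $h:=c_1(\cO(1))$.
The mapping torus of $F$ is homotopy equivalent to a finite simplicial complex $B$ of dimension $2t+1$.
Let $\iota:\CP^t\to B$ be the inclusion of a fiber.
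With any coefficients, the image of $\iota^*$ consists of the cohomology classes fixed by $F^*$.
Hence $\iota^*$ vanishes on rational cohomology in positive degrees, while $h\bmod n$ extends to a class in $H^2(B;\ZZ/n)$.
Let $\cG_n$ be the gerbe of this class.
Then $\iota^*\cG_n$ is the gerbe of $n$th roots of $\cO(1)$.
It carries a line bundle $\mathcal L$ with $\mathcal L^{\otimes n}=\cO(1)$, on which $C_n$ acts by its inclusion into $\CC^\times$.

Suppose $z\in C_n$ acts on $W$ by $z^{-b}$, so that $b/n$ has denominator $s$ in lowest terms.
Let $r:=\rk W>0$.
The bundle $W^{\otimes n}$ descends to $B$, so its pullback to $\CP^t$ has Chern character $r^n$.
The bundle $E:=\iota^*W\otimes\mathcal L^{\otimes b}$ descends to $\CP^t$ and satisfies $\ch(E)^n=r^ne^{bh}$.
Therefore
\begin{equation*}
\ch(E)=re^{bh/n}=r(1+y)^{b/n},\qquad y:=e^h-1.
\end{equation*}
The image of the Chern character on $\CP^t$ is $\ZZ[y]/(y^{t+1})$, so $r\binom{b/n}t$ is an integer.
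For $p\mid s$, each factor $b/n-i$ with $i\in\ZZ$ has valuation $-v_p(s)$.
Thus $\binom{b/n}t$ has valuation $-tv_p(s)-v_p(t!)$, and the lemma follows.
\end{proof}

\begin{remark}
The divisibility in Lemma \ref{gerbe} matches the upper bound on the index in \cite[Theorem A]{antieauwilliams}.
For $t=3$ and $4\mid n$, it conflicts by a factor of two with the smaller upper bound stated in \cite{gu}, which we do not use.
The case $n=4$, $b=1$ can be checked separately.
A virtual bundle $W$ of rank $64$ would give $c(E)=(1+h/4)^{64}=1+16h+126h^2+651h^3$, contradicting the Schwarzenberger condition $c_3\equiv c_1c_2\pmod2$ on $\CP^3$.
\end{remark}

To define $X_{d,m}$, begin with the gerbes $\cG_1,\ldots,\cG_m$, each with a base point, and with one copy of $\BB G$ for each isomorphism class of groups of order $\leq m$.
For each such $G$ and each $g\in G$, say of order $n$, add an edge $[0,1]\times\BB C_n$.
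Attach one end to the base point of $\cG_n$ by the identity of $C_n$, and attach the other end to $\BB G$ by $e^{2\pi i/n}\mapsto g$.
Near the vertex $\BB G$, the result is the quotient by $G$ of the open cone on the finite set $\bigsqcup_gG/\langle g\rangle$.
Elsewhere it is locally of the form $U\times\BB C_n$.
Its coarse space is a connected finite complex of dimension $\leq2t+1\leq d$.
Thus $X_{d,m}$ is a compact connected orbispace of type $(d,m)$.

\begin{proposition}\label{congruences}
For every vector bundle $V$ on $X_{d,m}$ there is a function $f:\{1,\ldots,m\}\to\ZZ$ such that the fiber of $V$ over each vertex $\BB G$ has character $g\mapsto f(\ord g)$.
Moreover, $c_j:=\sum_{i\mid j}\mu(j/i)f(i)$ is divisible by $Q_j$ for all $j\leq m$.
\end{proposition}

\begin{proof}
Let $f(n)$ be the trace of $e^{2\pi i/n}$ on the fiber over the base point of $\cG_n$.
Traces are constant along edges, so the character over $\BB G$ is $f\circ\ord$.
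Taking $G=C_n$ shows that the character of $V$ over $\cG_n$ is also $f\circ\ord$.
In particular, the algebraic integer $f(n)$ is Galois invariant, hence lies in $\ZZ$.

Fix a prime $p$ and an integer $k\leq m/p$ prime to $p$.
Let $e$ be maximal with $n:=kp^e\leq m$.
For $1\leq a\leq e$, set
\begin{equation*}
q_a:=p^{e-a+1}=q_{kp^a,p},\qquad\delta_a:=f(kp^{a-1})-f(kp^a).
\end{equation*}
Let $g$ generate $C_k$.
For $u\in C_{p^e}$, the trace of $gu$ on $V$ over $\cG_n$ is
\begin{equation}\label{fourier}
f(k\ord u)=f(n)+\sum_{a=1}^e\frac{\delta_a}{q_a}\sum_{\nu^{q_a}=1}\nu(u),
\end{equation}
where $\nu$ ranges over characters of $C_{p^e}$.
Indeed, the inner sum is $q_a$ if $u^{p^{a-1}}=1$ and is zero otherwise.

Let $b_a$ be the coefficient in \eqref{fourier} of a character $\nu$ of order $q_a$, and let $b_0:=0$.
Then $b_a-b_{a-1}=\delta_a/q_a$.
On the other hand, $b_a=\sum_\kappa\kappa(g)\rk V_{\kappa\nu}$, where $\kappa$ ranges over characters of $C_k$ and $V_{\kappa\nu}$ is the corresponding summand of $V$ over $\cG_n$.
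By Lemma \ref{gerbe}, the rational number $b_a/(q_a^tp^{v_p(t!)})$ is an algebraic integer, hence an integer.
Since $q_a\mid q_{a-1}$ for $a\geq2$, it follows that $q_a^{t+1}p^{v_p(t!)}$ divides $\delta_a$.
We have shown that
\begin{equation*}
f(j)\equiv f(j/p)\pmod{q_{j,p}^{\,t+1}p^{v_p(t!)}}\qquad\text{whenever }p\mid j\leq m.
\end{equation*}
For $j=kp^a$ with $a\geq1$ and $p\nmid k$, we have $c_j=\sum_{i\mid k}\mu(k/i)\bigl(f(ip^a)-f(ip^{a-1})\bigr)$, and $q_{j,p}$ divides each $q_{ip^a,p}$.
Thus $c_j$ is divisible by the $p$-part of $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfibers}, necessity]
Assume (i), and write the resulting virtual bundle on $X_{d,m}$ as a difference of two vector bundles.
Proposition \ref{congruences} and M\"obius inversion give (ii).
\end{proof}

\section{Faithful vector bundles}\label{faithful}

We now prove Theorem \ref{mainrank}.
For the upper bound, we round the regular character to a nearby character allowed by Theorem \ref{mainfibers}.
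For the lower bound, we show that a faithful bundle on $X_{d,m}$ is close enough to a sum of regular and trivial representations that its most divisible coefficient $c_j$ cannot vanish.

Note that $Q_j$ divides $Q_{j'}$, where $j'$ is the product of the primes dividing $j$.
Thus $Q=Q_k$ for some squarefree $k$.
Also $Q\geq Q_2\geq2^{t+1}\geq d$, and in particular $k>1$.

\begin{proof}[Proof of Theorem \ref{mainrank}(a)]
Fix $n\geq1$.
For squarefree $j\leq m$, let $a_j$ be a multiple of $Q_j$ nearest to $n$, and set $c_j:=\mu(j)a_j$.
Set $c_j:=0$ for all other $j$.
Since $Q_1=1$, the resulting class functions satisfy $\chi_G(1)=n$.
They differ from $n/|G|$ times the regular character by
\begin{equation*}
\sum_{j\mid\ord g}\mu(j)(a_j-n).
\end{equation*}
This has absolute value at most $2^{w-1}Q'$, where $Q'$ is the largest $Q_j$, with $j$ squarefree, which does not divide $n$ (or zero if there is none).
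An irreducible $\rho$ of $G$ therefore has multiplicity at least $(n/m-2^{w-1}Q')\dim\rho$ in $\chi_G$.
If
\begin{equation}\label{enough}
n/m\geq2^{w-1}Q'+d,
\end{equation}
then this multiplicity is at least $d\dim\rho$.
Theorem \ref{mainfibers} then gives a vector bundle of rank $n$ whose fibers contain the regular representation.
The choice $n=2^wmQ$ satisfies \eqref{enough}, since $Q'\leq Q$, $d\leq Q$, and $w\geq1$.

Now fix $m$, take $n=Q$, and let $d\to\infty$.
We have $Q_j^{1/(t+1)}\to\prod_{p\mid j}q_{j,p}\,p^{1/(p-1)}$.
By unique factorization these limits are distinct for distinct squarefree $j$, and the largest exceeds $1$.
Hence $Q/(Q'+d)\to\infty$, and \eqref{enough} holds for large $d$.
\end{proof}

For the rest of this section $m$ is large, all implied constants are absolute, and
\begin{equation*}
\Lambda:=\frac{\log m}{\log\log m},\qquad z:=\frac{\log m}{(\log\log m)^2}.
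\end{equation*}
The following lemma contains Theorem \ref{mainrank}(c).

\begin{lemma}\label{asymptotic}
We have $\log Q=(\frac14+o(1))(t+1)\Lambda\log m$.
If $Q_k=Q$, then every prime factor of $k$ is at most $m^{o(1)}$.
\end{lemma}

\begin{proof}
Since $m/j<q_{j,p}\leq pm/j$ and $v_p(t!)\leq t$, we have
\begin{equation}\label{size}
\frac{\log Q_j}{t+1}=\omega(j)\log(m/j)+O(\log m).
\end{equation}
Write $j=m^x$.
Counting separately the prime factors below and above $z$ gives
\begin{equation}\label{omega}
\omega(j)\leq z+\frac{\log j}{\log z}=(x+o(1))\Lambda,
\end{equation}
uniformly in $x\in[0,1]$.
Hence \eqref{size} is at most $(x(1-x)+o(1))\Lambda\log m\leq(\frac14+o(1))\Lambda\log m$.
Conversely, let $j$ be the largest product $2\cdot3\cdot5\cdots$ of consecutive primes not exceeding $\sqrt m$.
The prime number theorem gives $\omega(j)=(\frac12+o(1))\Lambda$, so this bound is attained.

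If $j$ has a prime factor $p\geq m^\delta$ for a fixed $\delta>0$, then applying \eqref{omega} to $j/p$ gives $\omega(j)\leq(x-\delta+o(1))\Lambda$.
In this case \eqref{size} is at most $(\frac14(1-\delta)^2+o(1))\Lambda\log m$, so $Q_j<Q$ for large $m$.
\end{proof}

Fix a faithful vector bundle $V$ on $X_{d,m}$, and let $f$ be as in Proposition \ref{congruences}.
Set
\begin{equation*}
A:=f(1)-f(2),\qquad\Delta_j:=\sum_{i\mid j}\mu(i)f(i).
\end{equation*}
Faithfulness implies $A>0$.
For squarefree $j$ we have $\Delta_j=\mu(j)c_j$, so $Q_j\mid\Delta_j$.

\begin{lemma}\label{rigid}
We have $A\leq(1+o(1))\rk V$.
Moreover, there is an absolute constant $\eta>0$ such that $\Delta_j=A(1+O(m^{-\eta/2}))$ for $1<j\leq m^\eta$.
\end{lemma}

\begin{proof}
By Linnik's theorem \cite[Chapter 18]{iwanieckowalski}, there is an absolute constant $C$ such that for every $D\geq2$ there is a prime $\ell\equiv1\pmod D$ with $\ell\leq D^C$.
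Let $\eta:=1/(4C)$.
Given $2\leq i\leq m^\eta$, apply this to a multiple $D$ of $4i$ lying between $4m^\eta$ and $8m^\eta$.
For large $m$ we obtain a prime $\ell\equiv1\pmod{4i}$ with $m^\eta\leq\ell\leq m^{1/3}$.

The group $G=PSL_2(\FF_\ell)$ has order $\leq m$.
Its diagonal subgroup is cyclic of order $(\ell-1)/2$, so it contains elements of orders $2$ and $i$.
Every nontrivial irreducible character of $G$ has degree $\geq(\ell-1)/2$, and has absolute value $\leq2$ at each diagonal element other than the identity \cite[\S 5.2]{fultonharris}.
Let $b\leq\rk V$ be the codimension of the invariants in the fiber of $V$ over $\BB G$.
Then both $f(1)-f(2)$ and $f(1)-f(i)$ equal $b(1+O(1/\ell))$.
This proves the first assertion, and it shows that
\begin{equation*}
f(1)-f(i)=A(1+O(m^{-\eta}))\qquad\text{for }2\leq i\leq m^\eta.
\end{equation*}
For $1<j\leq m^\eta$ we have $\sum_{i\mid j}\mu(i)=0$, and therefore
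\begin{equation*}
\Delta_j=-\sum_{i\mid j,\ i>1}\mu(i)\bigl(f(1)-f(i)\bigr)=A\bigl(1+O(2^wm^{-\eta})\bigr).
\end{equation*}
The second assertion follows since $2^w=m^{o(1)}$.
\end{proof}

The index $k$ at which $Q$ is attained has size $m^{1/2+o(1)}$, beyond the range of Lemma \ref{rigid}.
We reach it by sieving.

\begin{proof}[Proof of Theorem \ref{mainrank}(b)]
Choose a squarefree $k>1$ with $Q_k=Q$.
Write $k=k_1k_2$, where the prime factors of $k_1$ are the least prime factor of $k$ together with all those which are $\leq z$.
By Lemma \ref{asymptotic} and the bound $\prod_{p\leq z}p\leq4^z$, the integers $k_1$ and $k_1p$ for $p\mid k_2$ all lie in the range $(1,m^\eta]$ when $m$ is large.
By Mertens' theorem and \eqref{omega},
\begin{equation}\label{mertens}
\sum_{p\mid k_2}\frac1p\leq\sum_{z<p\leq\log m}\frac1p+\frac{\omega(k)}{\log m}=o(1).
\end{equation}

Let $W$ be the fiber of $V$ over the vertex $\BB C_k$.
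For $j\mid k$, let $W_j\subseteq W$ be the sum of the eigenspaces of those characters of $C_k$ which are injective on $C_j$.
The roots of unity of order $i$ sum to $\mu(i)$, so each injective character of $C_j$ has multiplicity $\Delta_j/j$ in $W$.
Thus, with $\varphi$ denoting Euler's function,
\begin{equation}\label{dimension}
\dim W_j=\frac{\varphi(j)}j\Delta_j.
\end{equation}
By Lemma \ref{rigid}, for each $p\mid k_2$ the subspace $W_{k_1p}\subseteq W_{k_1}$ has codimension
\begin{equation*}
\Bigl(\frac1p+O(m^{-\eta/2})\Bigr)\dim W_{k_1}.
\end{equation*}
The intersection of these subspaces of $W_{k_1}$ is $W_k$.
By \eqref{mertens}, we conclude that $\dim W_k=(1-o(1))\dim W_{k_1}$.
Also $\varphi(k_2)/k_2=1-o(1)$ by \eqref{mertens}, so \eqref{dimension} and Lemma \ref{rigid} give
\begin{equation*}
\Delta_k=(1+o(1))\Delta_{k_1}=(1+o(1))A.
\end{equation*}
In particular $\Delta_k$ is positive.
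Being divisible by $Q_k$, it is at least $Q$.
Hence $\rk V\geq(1-o(1))A\geq(1-o(1))Q$.
None of the error terms depends on $d$ or on $V$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{quotient} and \ref{orbifolds}]
A bundle whose fibers contain the regular representation is faithful.
By \cite[\S 5]{pardon}, the unitary frames of a faithful bundle of rank $n$ on a paracompact orbispace $X$ form a space $P$ with $X=P/U(n)$.
It is also shown there that if $X$ is a smooth orbifold, the bundle can be given a smooth structure, which makes $P$ a smooth $U(n)$-manifold.
Theorem \ref{mainrank}(a) thus gives the upper bounds.
Conversely, if $X=P/U(n)$ for a space $P$, then the standard representation of $U(n)$ gives a faithful bundle of rank $n$ on $X$.
The lower bound now follows from Theorem \ref{mainrank}(b), and the growth rate from Theorem \ref{mainrank}(c).
\end{proof}

\end{document}
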